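\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\eps}{\varepsilon}

\title{The Fixed Point Threshold for Uniformly Lipschitzian Maps on Hyperconvex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A map is uniformly $L$-Lipschitzian if all its iterates have Lipschitz constant at most $L$. Lim and Xu proved in 1995 that such a map on a bounded hyperconvex space has a fixed point if $L<\sqrt2$ and the space satisfies an additional condition, property (P). We settle the question of what remains without (P): no constant $L>1$ guarantees a fixed point. The paper has three parts.

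Part I constructs, for every $L>1$, a uniformly $L$-Lipschitzian map of the unit ball of $\ell^\infty$ without fixed points. More generally, every closed subset of the ball is isometric to the fixed point set of such a map.

Part II constructs a separable bounded hyperconvex space on which fixed points again fail for every $L>1$.

Part III proves that approximate fixed points do exist, on every bounded hyperconvex space, whenever $L<(\sqrt{17}-1)/2=1.56\ldots$
\end{abstract}

\section{Introduction}

The three parts of this paper use different tools, and each begins with a short section collecting them. All three concern the stability of the fixed point theorem for nonexpansive maps on hyperconvex spaces. We describe their contents first and the background afterwards.

\medskip\noindent Part I is about iteration. It gives a construction that turns an $L$-Lipschitz map into a map on a larger space which has the same fixed points and all of whose iterates are $L$-Lipschitz. For the unit ball of $\ell^\infty$, the larger space is the same ball again.

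\medskip\noindent Part II is about trees. The sequences that move monotonically along a segment of a bounded complete $\R$-tree form a hyperconvex space. This allows us to carry out the construction of Part I among separable spaces.

\medskip\noindent Part III is about injective hulls. We use them to pass from a long piece of an orbit to a shorter piece of another orbit with smaller diameter. Repeating this step produces approximate fixed points.

\bigskip A self-map $T$ of a metric space is \emph{uniformly $L$-Lipschitzian} if
\[
d(T^nx,T^ny)\le L\,d(x,y)\qquad\text{for all $x,y$ and all $n\ge1$.}
\]
Goebel and Kirk \cite{GK} discovered that the fixed point theorem for nonexpansive maps on bounded closed convex subsets of a uniformly convex space extends to these maps when $L$ is close enough to $1$. Since then one asks, for each class of spaces in which nonexpansive maps have fixed points, how large $L$ may be. For Hilbert space the threshold has recently been shown to be $\pi/2$ \cite{Ma,Hilbert}. Casini and Maluta \cite{CM} showed that it exceeds $1$ in every Banach space with uniform normal structure.

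\medskip\noindent Bounded hyperconvex spaces form such a class by the theorem of Sine and Soardi \cite{Sine79,Soardi,Baillon}. They also have uniform normal structure in the metric sense, with the best possible constant: the radius of an intersection of balls is half its diameter. The argument of Casini and Maluta therefore suggests that fixed points exist for $L<\sqrt2$. Lim and Xu \cite{LX} proved this under their property (P), a substitute for the weak compactness used in \cite{CM}. Wi\'snicki and Wo\'sko \cite{WW} proved it without (P) for \emph{groups} of uniformly $L$-Lipschitzian maps. For a single map on a general bounded hyperconvex space, and even on the unit ball of $\ell^\infty$, these results leave open whether any $L>1$ suffices. The standard example without fixed points has $L=2$, see Example~\ref{ex:two}.

\medskip\noindent We show that the threshold is exactly $1$, both for the ball of $\ell^\infty$ (Theorem~\ref{thm:ball}) and for the class of separable bounded hyperconvex spaces (Theorem~\ref{thm:separable}). Thus (P) cannot be removed from the theorem of Lim and Xu, even at the price of a smaller constant, and the theorem of Wi\'snicki and Wo\'sko does not extend to semigroups. On the other hand, approximate fixed points exist without (P), in a range of constants that goes beyond $\sqrt2$ (Theorem~\ref{thm:approx}).

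\bigskip\noindent\textbf{Further related work }
The closest ancestor of Part I is an example of Prus, see \cite{EK}. His map shifts a sequence in $\ell^\infty$ and inserts, as the new first entry, one plus a generalised limit of the sequence. It is nonexpansive on the unbounded space $\ell^\infty$, has bounded orbits, and has no fixed point. We use his idea of feeding the tail of a sequence back to its head. In Part II we avoid fixed points by moving along a ray, an idea of Klee \cite{Klee} that Lin and Sternfeld \cite{LS} developed for Lipschitz maps. Part III uses Sine's technique \cite{Sine89} of mapping a neighbourhood of an intersection of balls back into that intersection.

Khamsi \cite{Khamsi} obtained approximate fixed points on bounded hyperconvex spaces under a different hypothesis, namely that the Lipschitz constants of the iterates tend to $1$. Esp\'\i nola, Jap\'on and Souza \cite{EJS} study semigroup actions under Lipschitz conditions on orbits. Barroso \cite{Barroso} constructs maps of the ball of $\ell^\infty$ without fixed points whose iterates satisfy a uniform H\"older condition.

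\section{Introduction to Part I: Hyperconvexity and Fixed Points}

Throughout, balls are closed, Banach spaces are real, products carry the supremum metric, $\N=\{0,1,\dots\}$ and $L\ge1$. Nonexpansive means $1$-Lipschitz. We write $\Fix T$ for the set of fixed points of $T$.

A non-empty metric space is \textbf{hyperconvex} if every family of balls $B(x_i,r_i)$ with $d(x_i,x_j)\le r_i+r_j$ for all $i,j$ has a common point. It follows directly that finite products of hyperconvex spaces are hyperconvex. The same holds for non-empty intersections of balls in a hyperconvex space, and for
\[
Q=[-1,1]^{\N},
\]
the unit ball of $\ell^\infty$. We use two classical theorems.

\begin{thm}[\cite{AP}]\label{thm:extension}
Let $M$ be hyperconvex and let $Y$ be a subspace of a metric space $X$. Every nonexpansive map $Y\to M$ extends to a nonexpansive map $X\to M$. In particular, a hyperconvex subspace of a metric space is a nonexpansive retract of it.
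\end{thm}

\begin{thm}[\cite{Sine79,Soardi,Baillon}]\label{thm:sine}
Every nonexpansive self-map of a bounded hyperconvex space has a fixed point.
\end{thm}

The next example combines the usual shift on the ball of $c_0$ with Lindenstrauss's method \cite{Lindenstrauss} of retracting $\ell^\infty$ onto $c_0$.

\begin{example}\label{ex:two}
For $w\in Q$ put
\[
r(w)_i=\max\bigl(0,\ |w_i|-\limsup_j|w_j|\bigr),\qquad
F(w)=(1,r(w)_0,r(w)_1,\dots).
\]
The map $F:Q\to Q$ is $2$-Lipschitz and its values are non-negative null sequences. On such sequences $r$ is the identity, so $F$ acts on them by $w\mapsto(1,w_0,w_1,\dots)$. This preserves distances and fixes no null sequence. Hence $F$ is uniformly $2$-Lipschitzian and has no fixed point.
\end{example}

Averaging $F$ with the identity brings its Lipschitz constant as close to $1$ as we like, but gives no such control of the iterates. The next section supplies that control.

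\section{Delay Lines}

Think of a point of $H$ below as a queue of points of $W$. The map $\sigma$ inserts a point at one end, and $\pi$ reads the other end, which is infinitely far away.

\begin{definition}[delay line]\label{def:delay}
A \emph{delay line} for a metric space $W$ is a metric space $H$ with nonexpansive maps
\[
\iota:W\to H,\qquad \pi:H\to W,\qquad \sigma:W\times H\to H
\]
such that, for all $a\in W$ and $x\in H$,
\begin{enumerate}[(1)]
\item $\pi(\iota a)=a$,
\item $\pi(\sigma(a,x))=\pi x$,
\item $\sigma(a,x)=x$ if and only if $x=\iota a$.
\end{enumerate}
\end{definition}

By (1), $\iota$ is an isometric embedding. If $H$ is a delay line for $W$, then $H\times H$ is a delay line for $W\times W$, with the operations taken in each coordinate.

\begin{prop}\label{prop:delay}
Let $H$ be a delay line for $W$ and let $G:W\to W$ be $L$-Lipschitz. Then
\[
T:H\to H,\qquad Tx=\sigma(G\pi x,\,x)
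\]
is uniformly $L$-Lipschitzian, and $\Fix T=\iota(\Fix G)$.
\end{prop}

\begin{proof}
By (2) we have $\pi T^n=\pi$, hence $T^{n+1}x=\sigma(G\pi x,T^nx)$. Since $\sigma$ and $\pi$ are nonexpansive,
\[
d(T^{n+1}x,T^{n+1}y)\le\max\bigl(L\,d(x,y),\ d(T^nx,T^ny)\bigr),
\]
and the first claim follows by induction from $n=0$. If $Tx=x$, then $x=\iota G\pi x$ by (3). Applying $\pi$ gives $\pi x=G\pi x$, so $x\in\iota(\Fix G)$. Conversely, if $Ga=a$, then $T\iota a=\sigma(a,\iota a)=\iota a$.
\end{proof}

\begin{example}\label{ex:ball}
Let $H=Q^{\N}$, the space of sequences $x=(x_0,x_1,\dots)$ of points of $Q$. Put
\[
\iota a=(a,a,\dots),\qquad \pi x=\limsup_{t\to\infty}x_t,\qquad \sigma(a,x)=(a,x_0,x_1,\dots),
\]
where the upper limit is taken separately in each coordinate of $Q$. This is a delay line for $Q$. Moreover $H=[-1,1]^{\N\times\N}$ is isometric to $Q$.
\end{example}

\begin{thm}\label{thm:ball}
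For every $L>1$ there is a uniformly $L$-Lipschitzian self-map of the unit ball $Q$ of $\ell^\infty$ without fixed points. More generally, for every closed $C\subseteq Q$ there is a uniformly $L$-Lipschitzian self-map of $Q$ whose fixed point set is isometric to $C$.
\end{thm}

\begin{proof}
Choose $0<\eps\le1$ with $1+3\eps\le L$. Put $\lambda(w)=\eps\min(1,d(w,C))$, or $\lambda(w)=\eps$ if $C$ is empty. With $F$ from Example~\ref{ex:two}, define
\[
G(w)=(1-\lambda(w))\,w+\lambda(w)\,F(w).
\]
Then $G$ maps $Q$ to $Q$, and $\Fix G=C$ because $F$ has no fixed point. Since $\lambda$ is $\eps$-Lipschitz and bounded by $\eps$,
\begin{align*}
\|Gw-Gw'\|&\le(1-\lambda(w))\|w-w'\|+\lambda(w)\|Fw-Fw'\|+|\lambda(w)-\lambda(w')|\,\|Fw'-w'\|\\
&\le(1+3\eps)\|w-w'\|.
\end{align*}
Now apply Proposition~\ref{prop:delay} to Example~\ref{ex:ball}.
\end{proof}

\begin{rem}\hfill
\begin{enumerate}[(1)]
\item For groups with $L<\sqrt2$, the set of common fixed points is a H\"older retract of the space \cite{WW}. For a single map it may consist of exactly two points, however close $L>1$ is to $1$.
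\item In Example~\ref{ex:ball} we have $d(T^nx,T^ny)=\max(d(x,y),d(G\pi x,G\pi y))$ for every $n\ge1$. So $T$ preserves the metric $\rho(x,y)=d(Tx,Ty)$, which satisfies $d\le\rho\le Ld$. An arbitrarily small bi-Lipschitz change of the metric thus destroys the conclusion of Theorem~\ref{thm:sine}, even for distance preserving maps.
\end{enumerate}
\end{rem}

The counterexample transfers to larger spaces. By a \emph{scaled copy} of $M$ we mean a space isometric to $M$ with its metric multiplied by a positive constant.

\begin{lem}\label{lem:transfer}
Suppose that a hyperconvex space $M$ has a uniformly $L$-Lipschitzian self-map without fixed points. Then so does every metric space $X$ containing a scaled copy of $M$.
\end{lem}

\begin{proof}
The hypothesis is invariant under scaling, so assume $M\subseteq X$. Let $T$ be the given map and $r:X\to M$ a nonexpansive retraction. Then $(Tr)^n=T^nr$, and a fixed point of $Tr$ would lie in $M$ and be fixed by $T$.
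\end{proof}

The hyperconvex Banach spaces are the spaces $C(K)$ with $K$ compact Hausdorff and extremally disconnected \cite{Kelley}. For their order intervals, and so for their balls, we get a complete answer.

\begin{cor}\label{cor:interval}
Let $K$ be as above and let $a\le b$ in $C(K)$. The following are equivalent for the order interval $[a,b]$.
\begin{enumerate}[\em(1)]
\item For some $L>1$, every uniformly $L$-Lipschitzian self-map of $[a,b]$ has a fixed point.
\item $[a,b]$ is norm compact.
\end{enumerate}
\end{cor}

\begin{proof}
Schauder's theorem shows that (2) implies (1). If all the open sets $U_\delta=\{b-a>\delta\}$, $\delta>0$, are finite, then $[a,b]$ is totally bounded, hence compact. So if (2) fails, some $U_\delta$ is infinite. It then contains pairwise disjoint non-empty clopen sets $V_0,V_1,\dots$. For $c\in[0,\delta]^{\N}$ consider the function equal to $c_i$ on $V_i$. As $K$ is extremally disconnected, it extends continuously to the closure of $\bigcup_iV_i$, which is clopen. Extend it by zero to $K$ and add $a$. This embeds $[0,\delta]^{\N}$ isometrically in $[a,b]$, so (1) fails by Theorem~\ref{thm:ball} and Lemma~\ref{lem:transfer}.
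\end{proof}

\section{Introduction to Part II: Trees}

The delay line of Example~\ref{ex:ball} contains all sequences and is far from separable. The convergent sequences in $[-1,1]$ form a separable delay line for $[-1,1]$, but they do not form a hyperconvex space. We will see that the monotone sequences have both properties, and that the interval can be replaced by a tree.

\medskip\noindent An \textbf{$\R$-tree} is a metric space in which any two points $p,q$ are joined by a unique arc $[p,q]$, and this arc is isometric to a real interval. For $0\le\lambda\le1$ we write $(1-\lambda)p+\lambda q$ for the point of $[p,q]$ at distance $\lambda\,d(p,q)$ from $p$. We need the following standard facts, see \cite{BH,Chiswell} and, for the last one, \cite{Kirk}.

\begin{enumerate}[(T1)]
\item The segments $[p,q]$, $[q,r]$, $[p,r]$ have exactly one common point, the \emph{median} $\mu(p,q,r)$.
\item The map $P=\mu(p,q,-)$ is the nearest point projection onto $[p,q]$. It is nonexpansive and preserves betweenness: if $y\in[x,z]$, then $Py\in[Px,Pz]$.
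\item Balls and segments are convex. Three convex sets that meet pairwise have a common point, namely the median of three points chosen in the pairwise intersections.
\item $d\bigl((1-\lambda)p+\lambda q,\,(1-\lambda)p'+\lambda q'\bigr)\le(1-\lambda)\,d(p,p')+\lambda\,d(q,q')$.
\item Complete $\R$-trees are hyperconvex.
\end{enumerate}

\begin{lem}\label{lem:median}
For an $\R$-tree $X$, the median $\mu:X^3\to X$ is nonexpansive.
\end{lem}

\begin{proof}
Let $u=\mu(p,q,r)$ and $u'=\mu(p',q',r')$, and let $P$ be the projection onto $[u,u']$. Since $P$ preserves betweenness, it preserves medians. So $u=\mu(Pp,Pq,Pr)$ and $u'=\mu(Pp',Pq',Pr')$. These are medians in a real interval, where the median is nonexpansive. As $P$ is nonexpansive too, the claim follows.
\end{proof}

\section{A Separable Counterexample}

We need a separable hyperconvex delay line and a map without fixed points to which it can be applied. We construct them in this order.

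\subsection{Monotone sequences}

\begin{definition}[monotone sequence]
Let $X$ be a bounded complete $\R$-tree. A sequence $(x_t)_{t\in\N}$ in $X$ is \emph{monotone} if $x_s\in[x_r,x_t]$ whenever $r\le s\le t$. We denote by $H(X)$ the space of monotone sequences with the supremum metric.
\end{definition}

For $x\in H(X)$ and $s\le t$ we have $d(x_s,x_t)=d(x_0,x_t)-d(x_0,x_s)$. Hence $x$ is a Cauchy sequence. Its limit $x_\infty$ satisfies $x_{t+1}\in[x_t,x_\infty]$ for all $t$. Conversely, if $y$ is a sequence and $q$ is a point with
\begin{equation}\label{eq:monotone}
y_{t+1}\in[y_t,q]\qquad\text{for all }t,
\end{equation}
then $y$ moves along $[y_0,q]$ towards $q$, so it is monotone. It need not converge to $q$.

\begin{prop}\label{prop:hyperconvex}
The space $H(X)$ is bounded and hyperconvex. It is separable if $X$ is.
\end{prop}

\begin{proof}
Boundedness is clear. If $X$ has a countable dense subset, then the eventually constant sequences from that subset are dense in the space of convergent sequences, of which $H(X)$ is a subspace. This gives separability.

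Let $x^i\in H(X)$ and $r_i\ge0$ satisfy $d(x^i,x^j)\le r_i+r_j$. The same inequalities hold for the points $x^i_t$ at each $t$, and for their limits. By (T5) we can choose
\[
y_0\in\bigcap_iB(x^i_0,r_i),\qquad q\in\bigcap_iB(x^i_\infty,r_i).
\]
Suppose that $y_t\in\bigcap_iB(x^i_t,r_i)$ has been chosen, and consider
\[
J_i=[y_t,q]\cap B(x^i_{t+1},r_i).
\]
Since $x^i_{t+1}=\mu(x^i_t,x^i_\infty,x^i_{t+1})$, Lemma~\ref{lem:median} shows that $\mu(y_t,q,x^i_{t+1})\in J_i$. So each $J_i$ is a non-empty closed subinterval of $[y_t,q]$. Any two of the balls $B(x^i_{t+1},r_i)$ meet, so any two of the $J_i$ meet by (T3). Therefore all $J_i$ have a common point, which we take as $y_{t+1}$. The resulting sequence satisfies \eqref{eq:monotone}, and $d(y,x^i)\le r_i$ for all $i$.
\end{proof}

Inserting a point at the head of a monotone sequence need not give a monotone sequence. We repair this by a projection, which does not move the limit.

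\begin{prop}\label{prop:treedelay}
The space $H(X)$ is a delay line for $X$, with $\iota a=(a,a,\dots)$, $\pi x=x_\infty$ and
\[
\sigma(a,x)_0=a,\qquad \sigma(a,x)_{t+1}=\mu(a,x_\infty,x_t).
\]
\end{prop}

\begin{proof}
Let $P$ be the projection onto $[a,x_\infty]$, so that $\sigma(a,x)=(a,Px_0,Px_1,\dots)$. We have $Px_0\in[a,x_\infty]$, and $Px_{t+1}\in[Px_t,x_\infty]$ by (T2). Thus $\sigma(a,x)$ satisfies \eqref{eq:monotone} with $q=x_\infty$ and belongs to $H(X)$. Its limit is $Px_\infty=x_\infty$, which is condition (2) of Definition~\ref{def:delay}.

The maps $\iota$ and $\pi$ are nonexpansive and satisfy (1), and $\sigma$ is nonexpansive by Lemma~\ref{lem:median}. Clearly $\sigma(a,\iota a)=\iota a$. If $\sigma(a,x)=x$, then $x_0=a$, and $x_t=a$ implies $x_{t+1}=\mu(a,x_\infty,a)=a$. This proves (3).
\end{proof}

\subsection{A map on the product of two stars}

Let $\Sigma$ be the star with countably many arms of length $1$. Its points are the pairs $(n,s)\in\N\times[0,1]$, with all $(n,0)$ identified. The distance between $(n,s)$ and $(n',s')$ is $|s-s'|$ if $n=n'$, and $s+s'$ otherwise. This is a separable complete $\R$-tree of diameter $2$. We write $e_n=(n,1)$.

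\begin{prop}\label{prop:stars}
For $0<\eps\le1$ there is a $(1+5\eps)$-Lipschitz self-map of $\Sigma\times\Sigma$ without fixed points.
\end{prop}

\begin{proof}
Define a path $\gamma:[0,\infty)\to\Sigma\times\Sigma$ by
\[
\gamma(4n)=(e_n,e_n),\qquad \gamma(4n+2)=(e_n,e_{n+1}).
\]
Between consecutive even integers, one coordinate stays fixed and the other travels along a segment at unit speed. So $\gamma$ is nonexpansive, and for $4n\le t\le4n+4$ some coordinate of $\gamma(t)$ equals $e_n$ or $e_{n+1}$.

Define real functions on $\Sigma$ and on $\Sigma\times\Sigma$ by
\begin{align*}
u(n,s)&=(4n+5)\max(0,\,2s-1), & h(p,q)&=\max(u(p),u(q)),\\
v(n,s)&=\max\Bigl(1-2s,\ \frac1{8n+10}\Bigr), & \lambda(p,q)&=\eps\min(v(p),v(q)).
\end{align*}
At the centre of the star, $u=0$ and $v=1$ independently of $n$. The function $v$ is $2$-Lipschitz on each arm, hence on $\Sigma$. So $\lambda$ is $2\eps$-Lipschitz, with values in $(0,\eps]$. Put
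\[
G(w)=(1-\lambda(w))\,w+\lambda(w)\,\gamma(h(w)),
\]
the combination being taken in each coordinate.

Suppose that $Gw=w$. Since $\lambda(w)>0$, we have $w=\gamma(t)$ with $t=h(w)$. If $4n\le t\le4n+4$, then $t=h(\gamma(t))\ge4n+5$, a contradiction.

For the Lipschitz constant we first show that
\begin{equation}\label{eq:uv}
v(p)\,\bigl(u(p)-u(p')\bigr)\le d(p,p')\qquad\text{for all }p,p'\in\Sigma.
\end{equation}
This is trivial if $u(p)=0$. Otherwise $p=(n,s)$ with $s>1/2$, and $v(p)=1/(8n+10)$. If $p'$ lies on the same arm, we use that $u$ is $(8n+10)$-Lipschitz there. If not, then $u(p)\le(8n+10)s$ and $s\le d(p,p')$. This proves \eqref{eq:uv}.

Now take $w,w'$, named so that $h(w)\ge h(w')$. Let $p$ be a coordinate of $w$ with $h(w)=u(p)$, and let $p'$ be the corresponding coordinate of $w'$. By \eqref{eq:uv},
\[
\lambda(w)\,\bigl(h(w)-h(w')\bigr)\le\eps\,v(p)\,\bigl(u(p)-u(p')\bigr)\le\eps\,d(w,w').
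\]
Compare both $Gw$ and $Gw'$ with the point $(1-\lambda(w))\,w'+\lambda(w)\,\gamma(h(w'))$. Using (T4) and the fact that $\Sigma$ has diameter $2$, we obtain
\begin{align*}
d(Gw,Gw')&\le d(w,w')+\lambda(w)\,\bigl(h(w)-h(w')\bigr)+2\,|\lambda(w)-\lambda(w')|\\
&\le(1+5\eps)\,d(w,w').\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:separable}
The space $M=H(\Sigma)\times H(\Sigma)$ is separable, bounded and hyperconvex. For every $L>1$ it has a uniformly $L$-Lipschitzian self-map without fixed points.
\end{thm}

\begin{proof}
The first statement follows from Proposition~\ref{prop:hyperconvex}. By Proposition~\ref{prop:treedelay}, $M$ is a delay line for $\Sigma\times\Sigma$. Apply Proposition~\ref{prop:delay} to the map of Proposition~\ref{prop:stars}, with $1+5\eps\le L$.
\end{proof}

\begin{rem}
By the Banach--Mazur theorem, every scaled copy of $M$ embeds isometrically in $C[0,1]$. So let $D$ be any set with non-empty interior in a Banach space that contains $C[0,1]$ isometrically. By Lemma~\ref{lem:transfer}, for every $L>1$ the set $D$ has a uniformly $L$-Lipschitzian self-map without fixed points. No convexity or closedness of $D$ is needed.
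\end{rem}

\section{Introduction to Part III: Orbits and Injective Hulls}

We turn to the positive result. From now on $M$ is hyperconvex and $T:M\to M$ is uniformly $L$-Lipschitzian. As usual, we consider the metric
\[
\rho(x,y)=\sup_{n\ge0}d(T^nx,T^ny).
\]
It satisfies $d\le\rho\le Ld$, and $T$ is nonexpansive for $\rho$. Consequently
\[
D_n(x)=\max_{0\le k\le n}\rho(x,T^kx)
\]
is the $\rho$-diameter of $\{x,Tx,\dots,T^nx\}$.

Hyperconvexity belongs to $d$ and nonexpansiveness to $\rho$. To have both at once, we pass to the \textbf{injective hull} of a $\rho$-ball. We need only the following property of injective hulls.

\begin{thm}[\cite{Isbell}, see also \cite{Lang}]\label{thm:hull}
Every non-empty metric space $(Y,\rho)$ is a subspace of a hyperconvex space $(E,\rho)$ such that
\begin{equation}\label{eq:tight}
\rho(g,z)=\sup_{y\in Y}\bigl(\rho(z,y)-\rho(g,y)\bigr)\qquad\text{for all }g\in E,\ z\in Y.
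\end{equation}
\end{thm}

We will find an almost fixed point $g$ in the hull and return to $M$ by the hyperconvexity of $d$. Equation \eqref{eq:tight} controls the error made in returning, provided that the point we return to lies in $Y$. The first lemma below locates $g$ accurately enough to ensure this.

\section{Approximate Fixed Points}

\begin{lem}\label{lem:drift}
Let $(E,\rho)$ be hyperconvex, let $S:E\to E$ be nonexpansive and let $N\ge1$. Suppose that $\{x_0,\dots,x_N\}\subseteq E$ has diameter at most $2m$ and that $Sx_j=x_{j+1}$ for $j<N$. Put $\eta=2m/N$. Then there is $g\in E$ with
\[
\rho(g,Sg)\le\eta,\qquad \rho(g,x_{N-k})\le m+k\eta\quad(0\le k\le N).
\]
\end{lem}

\begin{proof}
Put $r_j=3m-j\eta$, so that $r_{N-k}=m+k\eta$, and let
\[
A=\bigcap_{j=0}^NB(x_j,r_j),\qquad A^+=\bigcap_{j=0}^NB(x_j,r_j+\eta).
\]
As all $r_j\ge m$, the set $A$ is non-empty. Hence it is a bounded hyperconvex space. For $g\in A$ and $j<N$ we have $\rho(Sg,x_{j+1})\le r_j=r_{j+1}+\eta$. It follows that also
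\[
\rho(Sg,x_0)\le\rho(Sg,x_N)+2m\le r_0+\eta.
\]
Thus $S(A)\subseteq A^+$.

There is a nonexpansive $P:A^+\to A$ that moves each point by at most $\eta$. Indeed, by Zorn's lemma choose a maximal partial map with these properties, and suppose that $g\in A^+$ is outside its domain $Z$. Consider the balls
\[
B(x_j,r_j)\quad(0\le j\le N),\qquad B(g,\eta),\qquad B(Pg',\rho(g,g'))\quad(g'\in Z).
\]
The distance between any two centres is at most the sum of the radii. Apart from the pairs $x_i,x_j$, this follows from
\begin{align*}
\rho(g,x_j)&\le r_j+\eta, & \rho(g,Pg')&\le\rho(g,g')+\eta,\\
\rho(Pg',x_j)&\le r_j, & \rho(Pg',Pg'')&\le\rho(g',g)+\rho(g,g'').
\end{align*}
A common point of these balls can serve as $Pg$, contradicting maximality.

By Theorem~\ref{thm:sine}, the map $PS:A\to A$ has a fixed point $g$, and $\rho(g,Sg)=\rho(PSg,Sg)\le\eta$.
\end{proof}

\begin{prop}\label{prop:shrink}
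Let $L<2$ and let $n,N$ be positive integers with $n/N\le1/L-1/2$. For every $x\in M$ there is $z\in M$ with
\[
D_n(z)\le\Bigl(\frac{(L-1)(L+2)}2+\frac{Ln}N\Bigr)\,D_N(x).
\]
\end{prop}

\begin{proof}
Write $x_j=T^jx$, $2m=D_N(x)$ and $\eta=2m/N$. The set
\[
Y=\{y\in M\mid\rho(y,x_N)\le2m\}
\]
contains $x_0,\dots,x_N$. Let $E$ be the hull of $(Y,\rho)$ given by Theorem~\ref{thm:hull}. By Theorem~\ref{thm:extension}, the restriction of $T$ to $Y\cap T^{-1}Y$ extends to a nonexpansive $S:E\to E$. Take $g$ from Lemma~\ref{lem:drift} and put $f(y)=\rho(g,y)$ for $y\in Y$. Then
\begin{align}
f(x_{N-k})&\le m+k\eta &&(0\le k\le N),\label{eq:ramp}\\
f(Ty)&\le\rho(g,Sg)+\rho(Sg,Sy)\le f(y)+\eta &&(y\in Y\cap T^{-1}Y).\label{eq:drift}
\end{align}

For $y,y'\in Y$ we have $d(y,y')\le\rho(y,y')\le f(y)+f(y')$. By hyperconvexity of $(M,d)$, there is $z\in M$ with $d(z,y)\le f(y)$ for all $y\in Y$. Hence
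\begin{equation}\label{eq:centre}
\rho(z,y)\le Lf(y)\qquad(y\in Y).
\end{equation}
For $0\le k\le n$, the inequalities \eqref{eq:ramp} and \eqref{eq:centre} and the assumption on $n/N$ give
\[
\rho(T^kz,x_N)\le\rho(z,x_{N-k})\le L(m+k\eta)\le Lm\Bigl(1+\frac{2n}N\Bigr)\le2m.
\]
So $z,Tz,\dots,T^nz$ all lie in $Y$.

The case $k=0$ gives $\rho(z,x_N)\le Lm$, hence $\rho(z,y)\le(L+2)m$ for all $y\in Y$. Since $z\in Y$, we may apply \eqref{eq:tight}. Together with \eqref{eq:centre} it yields
\[
f(z)=\sup_{y\in Y}\bigl(\rho(z,y)-f(y)\bigr)\le\Bigl(1-\frac1L\Bigr)\sup_{y\in Y}\rho(z,y)\le\Bigl(1-\frac1L\Bigr)(L+2)\,m.
\]
Finally, for $k\le n$, apply \eqref{eq:centre} to $y=T^kz$ and use \eqref{eq:drift} $k$ times:
\[
\rho(z,T^kz)\le Lf(T^kz)\le Lf(z)+Ln\eta\le(L-1)(L+2)\,m+\frac{Ln}N\,2m.\qedhere
\]
\end{proof}

We can now prove the main result of Part III.

\begin{thm}\label{thm:approx}
Let $M$ be hyperconvex and let $T:M\to M$ be uniformly $L$-Lipschitzian with a bounded orbit. If
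\[
L<\frac{\sqrt{17}-1}2,
\]
then $\inf_{x\in M}d(x,Tx)=0$.
\end{thm}

\begin{proof}
The assumption on $L$ says that $(L-1)(L+2)<2$. Choose a positive integer $q$ so large that
\[
\frac1q\le\frac1L-\frac12\qquad\text{and}\qquad\theta:=\frac{(L-1)(L+2)}2+\frac Lq<1.
\]
Put $\delta_n=\inf_{x\in M}D_n(x)$. Proposition~\ref{prop:shrink} gives $\delta_n\le\theta\,\delta_{qn}$ for all $n\ge1$. If $\Delta$ is the $d$-diameter of a bounded orbit, then $\delta_n\le\Delta$ for all $n$. Hence
\[
\inf_{x\in M}d(x,Tx)\le\delta_1\le\theta^j\delta_{q^j}\le\theta^j\Delta
\]
for every $j$.
\end{proof}

\begin{rem}\label{rem:approx}\hfill
\begin{enumerate}[(1)]
\item Each application of Proposition~\ref{prop:shrink} shortens the piece of orbit under control. If whole orbits could be shrunk in the same way, by moving a distance comparable to their diameter, iteration would converge to a fixed point. Theorem~\ref{thm:ball} rules this out for every $L>1$.
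\item Some bound on $L$ is necessary. Benyamini and Sternfeld \cite{BS} proved that the unit sphere of every infinite-dimensional normed space is a Lipschitz retract of the ball. If $R$ is such a retraction on $Q$, with constant $k$, then $T=-R$ has iterates $(-1)^nR$. Moreover $2=\|Tx-T^2x\|\le k\,\|x-Tx\|$ for all $x$.
\end{enumerate}
\end{rem}

\section{Conclusion}

\noindent\textbf{Summary }
All uniformly $L$-Lipschitzian self-maps of bounded hyperconvex spaces have fixed points if and only if $L=1$. By Part I this is already so for the unit ball of $\ell^\infty$, and by Part II it remains so for separable spaces. In both cases a delay line lets a Lipschitz map determine the fixed points without ever being composed with itself. Part III shows that the threshold for approximate fixed points is different: it is at least $(\sqrt{17}-1)/2$.

\medskip\noindent\textbf{Further work }
We have not determined this second threshold. It is finite by Remark~\ref{rem:approx}, and we do not claim that the constant of Theorem~\ref{thm:approx} is optimal. It would also be interesting to characterise the individual hyperconvex spaces on which fixed points exist for some $L>1$. Corollary~\ref{cor:interval} does this for order intervals. Theorem~\ref{thm:separable} shows that, in general, it is not enough to exclude scaled copies of the ball of $\ell^\infty$.

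\end{document}
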